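\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{tw}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\cal}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Generalized K\"ahler twistor spaces in every even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The twistor construction of generalized K\"ahler manifolds, known for affine surfaces, is
extended to all even dimensions. Over a Riemannian manifold of dimension at least four, the
twistor space carries a generalized K\"ahler structure that is tautological on the
Levi-Civita horizontal spaces if and only if the curvature is a positive constant. We also
remove the flatness assumption for surfaces and determine the fibres that can occur over
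affine manifolds.

\vspace{0.1cm} \noindent 2020 {\it Mathematics Subject Classification} 53C28, 53D18.

\vspace{0.1cm} \noindent {\it Key words: generalized K\"ahler structures, twistor spaces,
T-duality}
\end{abstract}

\maketitle

\section{Introduction}

Generalized complex geometry, founded by N. Hitchin \cite{Hit03} and M. Gualtieri \cite{Gu},
regards complex and symplectic structures on a manifold $M$ as orthogonal complex structures
on $TM\oplus T^*M$. A generalized K\"ahler structure is a commuting pair of such structures
subject to a positivity condition. It amounts to a metric, a $2$-form and two complex
structures $J_\pm$, and the examples of interest are those in which $J_\pm$ are not K\"ahler.

J. Davidov and O. Mushkarov \cite{DM07} obtained such examples by the twistor method of
\cite{AHS}. They used a torsion-free connection on a surface to define an almost generalized
K\"ahler structure on a bundle ${\cal P}$ of linear generalized K\"ahler structures, and proved
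that it is integrable exactly when the connection is flat. In higher dimensions the twistor
method has produced generalized complex structures \cite{DM06,Bre,GS,Des,D}. R. Glover and
J. Sawon \cite{GS} also found a commuting pair, but it is indefinite. The purpose of this
paper is to obtain positive definite structures in every even dimension and to decide when
they exist.

Let $\dim M=2n$, and let ${\cal P}$ be the bundle of the linear generalized K\"ahler structures
$(I,J)$ on the tangent spaces of $M$ with $J$ of symplectic type. It has dimension $6n^2$, and
for $n=1$ it is the twistor space of \cite{DM07}. We call a generalized K\"ahler structure on
${\cal P}$ {\it twistorial} if it is tautological on a horizontal distribution; nothing is
prescribed on the fibres. Our main result, Theorem~\ref{main}, states that for a Riemannian
manifold with its Levi-Civita connection such a structure exists if and only if the sectional
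curvature is constant, and positive when $n\geq2$. Thus, from dimension four on, the role of
the affine surfaces is taken by the spherical space forms. For $n\geq2$ the resulting
structures $J_\pm$ do not commute and are not K\"ahler. If the horizontal distribution is not
required to come from a linear connection, then every surface has a generalized K\"ahler
twistor space (Proposition~\ref{surface}).

The proof uses an extension of the theorem of \cite{DM07} to a class of smaller fibres, in any
dimension and for connections with torsion (Theorem~\ref{split}). In particular, the
assumption on the torsion in \cite{DM07} can be dropped. These fibres are the only possible
ones over an affine manifold. They lie in products of classical Hermitian symmetric spaces,
and for $n\geq 2$ their dimension is at most $2n^2$, a sharp bound (Theorem~\ref{flat}). We
apply Theorem~\ref{split} to a flat space of matrices and then pass to the twistor space of
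the sphere by non-abelian T-duality \cite{OQ,Se}. Two questions that we do not settle are
stated at the end of the paper.

\section{Generalized K\"ahler structures}

We first fix notation and recall some facts from \cite{Gu}. Let $V$ be a real vector space of
dimension $2n$. Endow $V\oplus V^*$ with the metric
$\la X+\xi,Y+\eta\ra=\frac12(\xi(Y)+\eta(X))$ and let $\pi_1$ be its projection onto $V$.
Denote by $G(V)$ the manifold of generalized complex structures on $V$, i.e.\ of
skew-symmetric complex structures $I$ on $V\oplus V^*$, and by $L_I$ the $+i$-eigenspace of
$I$. A tangent vector of $G(V)$ at $I$ is a skew-symmetric endomorphism $U$ anti-commuting
with $I$. The formulas ${\cal K}U=IU$ and $h(U,U')=\frac12\tr(UU')$ define a pseudo-K\"ahler
structure on $G(V)$.

Let $\widehat P(V)$ be the manifold of commuting pairs $K=(I,J)$ for which $\la I\cdot,J\cdot\ra$
is positive definite. These pairs correspond to the data $(g,b,J_+,J_-)$ of a Euclidean
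metric, a $2$-form and two orthogonal complex structures on $V$, by
\begin{equation}\label{ell}
\begin{gathered}
L_I=\ell_+\oplus\ell_-,\qquad L_J=\ell_+\oplus\overline{\ell_-},\\
\ell_\pm=\{X+\imath_Xb\pm\imath_Xg:\ X\in V^{\C},\ J_\pm X=iX\}.
\end{gathered}
\end{equation}
The structure $J$ is of {\it symplectic type} if $L_J=\{X+\imath_X\beta\}$, where
$\beta=B-i\omega$ for real $2$-forms $B,\omega$ with $\omega$ non-degenerate. Equivalently,
$J_++J_-$ is invertible. Denote by $P(V)$ the open subset of $\widehat P(V)$ defined by this
condition. Its points correspond to the triples $(B,\omega,J_+)$ in which $\omega$ tames $J_+$,
i.e.\ $\omega(X,J_+X)>0$ for $X\neq0$ (cf.\ \cite{EFG}). Here
\begin{equation}\label{tame}
(g+b)(X,Y)=B(X,Y)-\omega(J_+X,Y),\qquad \omega(X,J_-Y)=-\omega(J_+X,Y).
\end{equation}

On a manifold we use the Courant bracket in the form
$$
[X+\xi,Y+\eta]=[X,Y]+{\cal L}_X\eta-\imath_Yd\xi,
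$$
which is skew-symmetric on isotropic subbundles. A generalized almost complex structure is
integrable if its $+i$-eigenbundle $L$ is closed under this bracket, i.e.\ if the totally
skew-symmetric tensor ${\cal N}=2\la[\cdot,\cdot],\cdot\ra$ on $L$ vanishes. For a closed
$2$-form $B$, the transform $X+\xi\mapsto X+\xi+\imath_XB$ preserves the metric and the
bracket. If $\Delta$ is an involutive complex distribution and $\beta$ is a complex $2$-form
with $d\beta|\Delta=0$, then
$$
L(\Delta,\beta)=\{X+\imath_X\beta+\theta:\ X\in\Delta,\ \theta|\Delta=0\}
$$
is closed under the bracket. Data with $b=0$ and both $(g,J_\pm)$ K\"ahler define a generalized
K\"ahler structure. On any generalized K\"ahler manifold, $(g,J_+)$ is K\"ahler if and only if
$(g,J_-)$ is.

\smallskip

We call a submanifold $F$ of $\widehat P(V)$ a {\it split family} if each of its tangent spaces
is a sum $T_1\oplus T_2$ of ${\cal K}\times{\cal K}$-invariant subspaces consisting of vectors
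$(U,0)$ and $(0,U')$, respectively. Then $F$ is locally a product of two complex submanifolds
of $G(V)$. The endomorphisms $U$ and $U'$ anti-commute with $IJ$, so they are symmetric for
$\la I\cdot,J\cdot\ra$, and $h$ is positive definite on both factors. The data
$(h\times h,\,0,\,{\cal K}\times{\cal K},\,{\cal K}\times(-{\cal K}))$ define the {\it standard}
generalized K\"ahler structure $({\cal I},{\cal J})$ of $F$. The structure ${\cal I}$ is complex
on the first factor and symplectic on the second, and ${\cal J}$ is the other way round.

\smallskip

\noindent{\bf Example 1} (\cite{DM07}). For $n=1$, the manifold $P(V)$ is a split family
consisting of two bi-disks. Its standard structure is the one used in \cite{DM07}.

\smallskip

\noindent{\bf Example 2}. Fix $J_0\in G(V)$. The pairs $(I,J_0)\in\widehat P(V)$ form a split
family $U(n,n)/(U(n)\times U(n))$ of dimension $2n^2$. The map $I\mapsto\ell_+$ identifies it
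anti-holomorphically with an open subset of the Grassmannian of $n$-planes in $L_{J_0}$. If
$J_0$ is given by a symplectic form $\omega$, this is the space of complex structures tamed by
$\omega$.

\smallskip

\noindent{\bf Example 3}. Let $(g_0,j_0,\omega_0)$ be the standard K\"ahler structure of $\C^n$.
Denote by $\Sigma$ the set of $g_0$-orthogonal complex structures $j$ tamed by $\omega_0$, and by
$K_j$ the pair corresponding to $(0,\omega_0,j)$. Orthogonality means that $\pi_1(\ell_+)$ is
$g_0$-isotropic, which defines a complex submanifold in Example 2. Hence the pairs $K_j$ form
a split family.

\begin{lemma}\label{slice}
The map $(\varphi,j)\mapsto(\varphi^*\omega_0,\varphi^{-1}j\varphi)$ induces a diffeomorphism of
$({\rm Iso}_{\R}(V,\C^n)\times\Sigma)/U(n)$ onto the manifold of pairs $(\omega,J_+)$ with $\omega$
taming $J_+$.
\end{lemma}

\begin{proof}
We have to show that there is a unique $\omega$-compatible complex structure $j_1$, depending
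smoothly on $(\omega,J_+)$, such that $J_+$ is orthogonal for $\omega(\cdot,j_1\cdot)$. The
isomorphisms $\varphi$ are then the unitary frames of $(\omega,j_1)$. By (\ref{tame}), the
orthogonality condition reads $j_1J_+=J_-j_1$.

The operator $D=J_++J_-$ is $g$-skew-symmetric, $\omega(X,DY)=2g(X,Y)$ and $DJ_\pm=J_\mp D$.
Hence $j_1=D(-D^2)^{-1/2}$ has the required properties. If $j_2$ is another solution, then also
$j_2J_-=J_+j_2$, so $j_2$ commutes with $D$ and with $j_1$. Two commuting complex structures
compatible with $\omega$ coincide.
\end{proof}

The next proposition relates split families to the reductive dual pairs of R. Howe \cite{Ho}.
The bound is analogous to that of J. Carlson \cite{Car} for variations of Hodge structure of
weight two.

\begin{prop}\label{dual}
Every connected split family $F$ is contained in a split family which is a product of
Hermitian symmetric spaces of the types $Sp(2r,\R)/U(r)$, $U(r,s)/(U(r)\times U(s))$ and
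$SO^*(2r)/U(r)$. If $n\geq2$, then $\dim_{\R}F\leq2n^2$. For $n\geq3$ equality holds only if, up
to interchanging $I$ and $J$, $F$ is open in a family of Example 2.
\end{prop}

\begin{proof}
Since $F$ is real-analytic and locally a product, the first component of any of its points
commutes with the second component of any other. So the real algebras ${\cal A}$ and ${\cal B}$
generated by the first and by the second components commute.

Fix $(I_0,J_0)\in F$ and use the Euclidean product $(\cdot,\cdot)=\la I_0\cdot,J_0\cdot\ra$, for
which $I_0$ and $J_0$ are skew-symmetric. For $(I,J)\in F$, the form
$\la I\cdot,J_0\cdot\ra=(-I_0I\cdot,\cdot)$ is symmetric and non-degenerate, hence positive by
connectedness. Thus $I=I_0e^a$, where $a\in{\cal A}$ is symmetric. The identity $I^2=-1$ says
that $a$ anti-commutes with $I_0$. Similarly $J=J_0e^{a'}$. In particular ${\cal A}$ and
${\cal B}$ are closed under transposition.

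Decompose $V\oplus V^*$ orthogonally into subspaces irreducible under ${\cal A}$ and ${\cal B}$
jointly. Each summand is isotypic for ${\cal A}$, so it has the form
${\mathbb D}^p\otimes_{\mathbb D}{\mathbb D}^q$ with ${\mathbb D}=\R,\C$ or ${\mathbb H}$. Here
${\cal A}$ acts as $M_p({\mathbb D})$, ${\cal B}$ acts inside the commutant $M_q({\mathbb D})$,
and transposition is the conjugate transposition of matrices. The matrices $I_0e^a$, with
$a\in M_p({\mathbb D})$ Hermitian and anti-commuting with $I_0$, form the space
\begin{itemize}
\item $Sp(2r,\R)/U(r)$, where $p=2r$, if ${\mathbb D}=\R$;
\item $U(r,s)/(U(r)\times U(s))$, where $r,s$ are the multiplicities of the eigenvalues
$\pm i$ of $I_0$, if ${\mathbb D}=\C$;
\item $SO^*(2p)/U(p)$, if ${\mathbb D}={\mathbb H}$.
\end{itemize}
The same holds for $J_0e^{a'}$. Any such $I$ and $J$ commute, are skew-symmetric for
$\la\,,\ra$, and satisfy $\la I\cdot,J\cdot\ra=(e^{a+a'}\cdot,\cdot)$. The tangent spaces of these
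manifolds are ${\cal K}$-invariant. So their product over all summands is a split family
containing $F$.

Let $4e$ be the real dimension of a summand and $d$ the complex dimension that it contributes.
In the three cases we have
$$
\begin{array}{ll}
e=rr', & d=\frac12(r^2+r+r'^2+r')\qquad (p=2r,\ q=2r'),\\[3pt]
e=\frac12pq, & d\leq\lfloor p^2/4\rfloor+\lfloor q^2/4\rfloor,\\[3pt]
e=pq, & d=\frac12(p^2-p+q^2-q).
\end{array}
$$
Hence $d\leq e^2$, except when ${\mathbb D}=\R$ and $r=r'=1$, where $e=1$ and $d=2$. Let $t$ be
the number of these exceptional summands. Since $\sum e=n$, we have
$n^2-\sum e^2=\sum e(n-e)\geq t(n-1)$, and therefore
$$
\textstyle\sum d\leq\sum e^2+t\leq n^2-t(n-2).
$$
This proves the bound. For $n\geq3$, equality forces $t=0$ and a single summand with
$d=e^2=n^2$. This is possible only if ${\mathbb D}=\C$ and $q=1$ or $p=1$, and then $J$ or $I$ is
constant on $F$.
\end{proof}

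We shall also need non-abelian T-duality. It was introduced by X. de la Ossa and F. Quevedo
\cite{OQ} and formulated in terms of Courant algebroids by P. \v Severa \cite{Se}; for the
transport of generalized K\"ahler structures by T-duality see \cite{CG,DMS}. We include a proof
of the explicit form that we use.

\begin{lemma}\label{T}
Let a compact Lie group $\Gamma$ with Lie algebra ${\mathfrak k}$ act freely on a generalized
K\"ahler manifold $N$, preserving both structures. Let $\Lambda$ be an invariant $1$-form on
$N\times{\mathfrak k}^*$ whose value at $(z,\mu)$ on the generator $\widetilde a$ of
$a\in{\mathfrak k}$ is $\mu(a)$. For an invariant section $X+\xi$ of $TN\oplus T^*N$ define
$v_\xi:N\to{\mathfrak k}^*$ by $v_\xi(a)=-\xi(a_N)$, where $a_N$ is the generator on $N$. Regard
$v_\xi$ as a vector field tangent to ${\mathfrak k}^*$ and set
$$
\Phi(X+\xi)=X+v_\xi+\xi+\imath_{X+v_\xi}d\Lambda .
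$$
Then $\Phi(X+\xi)$ descends to $N'=(N\times{\mathfrak k}^*)/\Gamma$, and $\Phi$ carries the
generalized K\"ahler structure of $N$ to one on $N'$.
\end{lemma}

\begin{proof}
The section $\Phi(X+\xi)$ is invariant. Since $\imath_{\widetilde a}d\Lambda=-d(\mu(a))$, its
$1$-form part takes the value $\xi(a_N)+v_\xi(a)=0$ on $\widetilde a$. So it descends to $N'$.

For invariant sections $X+\xi$ and $Y+\eta$ we have
$$
({\cal L}_X\eta-\imath_Yd\xi)(a_N)=X(\eta(a_N))-Y(\xi(a_N)).
$$
This shows that $X+\xi\mapsto X+v_\xi+\xi$ preserves the bracket. It clearly preserves the
metric, and the transform by the closed form $d\Lambda$ preserves both. As $\dim N'=\dim N$, the
map $\Phi$ is pointwise an isometric isomorphism. Thus it defines an almost generalized
K\"ahler structure on $N'$. Its two $+i$-eigenbundles are spanned by the images of invariant
local frames of those of $N$, so they are closed under the bracket.
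\end{proof}

\section{The twistor space of generalized K\"ahler structures}

Let $M$ be a connected manifold of dimension $2n$. Denote by $\widehat{\cal P}$ and ${\cal P}$ the
bundles over $M$ with fibres $\widehat P(T_pM)$ and $P(T_pM)$. Let ${\cal F}$ be a subbundle of
$\widehat{\cal P}$, ${\cal V}$ its vertical bundle and ${\cal H}$ a complement of ${\cal V}$ in
$T{\cal F}$. Every $A\in T_pM\oplus T_p^*M$ has a lift $A^h\in{\cal H}\oplus{\cal H}^*$.

An almost generalized K\"ahler structure $({\cal I},{\cal J})$ on ${\cal F}$ is called
{\it twistorial} if
$$
{\cal I}A^h=(IA)^h,\qquad{\cal J}A^h=(JA)^h
$$
at every point $K=(I,J)$. It then preserves the orthogonal complement
${\cal V}\oplus{\cal V}^*$, on which no condition is imposed. We say that it is
$\nabla$-{\it twistorial} if ${\cal F}$ is invariant under the parallel transport of a linear
connection $\nabla$ and ${\cal H}$ is the horizontal distribution of $\nabla$.

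\smallskip

{\it Notation}. Let $\Omega(X,Y)$ be the vertical part of $[X^h,Y^h]$. For a connection $\nabla$
we have $\Omega(X,Y)_K=R(X,Y)K$, with the convention
$R(X,Y)=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$. For $A=X+\xi$, $A'=Y+\eta$ and $A''=Z+\zeta$ set
$$
\tau(A,A',A'')=\xi(T(Y,Z))+\eta(T(Z,X))+\zeta(T(X,Y)),
$$
where $T$ is the torsion of $\nabla$.

For $A,A'\in L_I$ define a vertical $1$-form at $K$ by
$\alpha^I_{A,A'}(W)=2\la\partial_WA,A'\ra$, where $A$ is extended along the fibre with values in
the varying space $L_I$. If $W=(U,U')$ is generated by a skew-symmetric endomorphism $a$ of
$T_pM\oplus T_p^*M$, so that $U=[a,I]$, then
\begin{equation}\label{alpha}
\alpha^I_{A,A'}(W)=2\la aA,A'\ra=-i\la UA,A'\ra .
\end{equation}
Hence these forms span the pull-back of the space of $(0,1)$-forms of $G(T_pM)$ under
$K\mapsto I$. The forms $\alpha^J_{A,A'}$ are defined in the same way. The $+i$-eigenbundles of
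${\cal I}$ and ${\cal J}$ on ${\cal V}\oplus{\cal V}^*$ are denoted by $L^v_{\cal I}$ and
$L^v_{\cal J}$.

\smallskip

The following lemma is a version of the Nijenhuis tensor computations of \cite{DM06,DM07}; see
also \cite{Va}.

\begin{lemma}\label{crit}
For a $\nabla$-twistorial pair, ${\cal I}$ is integrable if and only if the following
conditions hold at every point $K=(I,J)$:
\begin{enumerate}
\item[$(i)$] $\Omega(\pi_1A,\pi_1A')+\alpha^I_{A,A'}\in L^v_{\cal I}$ for all $A,A'\in L_I$;
\item[$(ii)$] $\la{\cal L}_{X^h}v,v'\ra=0$ for $X\in\pi_1(L_I)$ and all sections $v,v'$ of
$L^v_{\cal I}$;
\item[$(iii)$] the restriction of ${\cal I}$ to the fibre is integrable;
\item[$(iv)$] $\tau=0$ on $L_I$.
\end{enumerate}
Condition $(i)$ is necessary for an arbitrary ${\cal H}$. The same statements hold for
${\cal J}$.
\end{lemma}

\begin{proof}
We compute the four components of ${\cal N}$. For sections $A=X+\xi$, $A'=Y+\eta$ on $M$ and a
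section $v$ of ${\cal V}\oplus{\cal V}^*$ we have
$$
[A^h,A'^h]=[A,A']^h+\Omega(X,Y),\qquad[A^h,v]={\cal L}_{X^h}v.
$$
A horizontal section of the $+i$-eigenbundle has the form $\sum f_kA_k^h$, where the $A_k$ form
a local frame on $M$ and the $f_k$ are functions on ${\cal F}$. We use the rules
\begin{align*}
[C,fC']&=f[C,C']+(\pi_1C)(f)C',\\
[fC,C']&=f[C,C']-(\pi_1C')(f)C+2\la C,C'\ra df.
\end{align*}
They show that the vertical part of the bracket of two such sections, with values $A^h$ and
$A'^h$ at $K$, is $\Omega(X,Y)+\alpha^I_{A,A'}$. Since $L^v_{\cal I}$ is maximal isotropic, this
gives $(i)$. They also give ${\cal N}(A^h,v,v')=2\la{\cal L}_{X^h}v,v'\ra$. On three vertical
arguments ${\cal N}$ is the corresponding tensor of the fibre.

Finally, the tautological structure is parallel along horizontal curves. So we may choose
$\nabla A_k=0$ at $p$ and $df_k|{\cal H}=0$ at $K$. For sections parallel at $p$ we have
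$[X,Y]=-T(X,Y)$, $({\cal L}_X\eta)(Z)=\eta(T(X,Z))$ and $d\xi(Y,Z)=\xi(T(Y,Z))$ at $p$.
Therefore ${\cal N}(A^h,A'^h,A''^h)=-\tau(A,A',A'')$.
\end{proof}

\begin{tw}\label{split}
Let $\nabla$ be any linear connection on $M$ and ${\cal F}$ a parallel subbundle of
$\widehat{\cal P}$ whose fibres are split families. The $\nabla$-twistorial pair that is standard
on the fibres is a generalized K\"ahler structure if and only if, for every
$K=(I,J)\in{\cal F}$, we have $R(\cdot,\cdot)K=0$ and $\tau=0$ on $L_I$ and on $L_J$.

In particular, for $n=1$ and ${\cal F}={\cal P}$, it is generalized K\"ahler if and only if
$R=0$, whatever the torsion.
\end{tw}

\begin{proof}
The standard structure is integrable and is preserved by parallel transport, so $(ii)$ and
$(iii)$ of Lemma~\ref{crit} hold. The form $\alpha^I_{A,A'}$ vanishes on $T_2$ and has type
$(0,1)$ on $T_1$, so it lies in $L^v_{\cal I}$. The vectors in $L^v_{\cal I}$ are the
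$(1,0)$-vectors of $T_1$. Thus $(i)$ says that $\Omega(X,Y)\in T_1^{1,0}$ for
$X,Y\in\pi_1(L_I)$. Likewise, for ${\cal J}$ it says that $\Omega(X,Y)\in T_2^{1,0}$ for
$X,Y\in\pi_1(L_J)$. We show that these two conditions force $\Omega=0$.

Let $\Omega_1$ be the $T_1$-component of $\Omega$ and let $D=J_++J_-$, an endomorphism of $T_pM$.
By (\ref{ell}), the image of $D$ lies in $\pi_1(L_J)$, and $\pi_1(L_J)$ together with its
conjugate spans $T_p^{\C}M$. Hence $\Omega_1(X,\cdot)=0$ for $X$ in the image of $D$. The kernel
of $D$ lies in $\pi_1(L_I)$. So for real $X,Y$ in this kernel $\Omega_1(X,Y)$ is real and of
type $(1,0)$, hence zero. Since $D$ is $g$-skew-symmetric, its kernel and image span $T_pM$,
and $\Omega_1=0$. By symmetry, the $T_2$-component vanishes as well.

If $n=1$, then $\tau$ vanishes on the $2$-dimensional spaces $L_I$ and $L_J$. Moreover, if
$R(X,Y)$ annihilates every $K\in P(T_pM)$, it is skew-symmetric for every Euclidean metric,
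hence zero.
\end{proof}

\noindent{\bf Example 4}. Let $\nabla$ be a torsion-free symplectic connection on $(M,\omega)$
and ${\cal F}$ the bundle of all complex structures tamed by $\omega$ (Example 2). Then
Theorem~\ref{split} gives a generalized K\"ahler structure on ${\cal F}$ exactly when $R=0$.
Indeed, the compatible complex structures span the symplectic Lie algebra, which has trivial
centre. On the subbundle of compatible structures one recovers the K\"ahler twistor spaces of
A. Nannicini \cite{Na}.

\begin{tw}\label{flat}
Suppose that ${\cal H}$ is integrable and that ${\cal F}$ carries a twistorial generalized
K\"ahler structure. Then the fibres of ${\cal F}$ are split families. In particular, for
$n\geq2$ their dimension is at most $2n^2$, and this bound is attained for every $n$.
\end{tw}

\begin{proof}
Let $N_I$ and $N_J$ be the spans at $K$ of the forms $\alpha^I$ and $\alpha^J$. Since $\Omega=0$,
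Lemma~\ref{crit} gives $N_I\subset L^v_{\cal I}$ and $N_J\subset L^v_{\cal J}$. Apply (\ref{ell})
to the vertical space. The $1$-forms in $L^v_{\cal I}$ are $g$-dual to vectors with
$J_+W=J_-W=iW$, and those in $L^v_{\cal J}$ to vectors with $J_+W=-J_-W=iW$. So the sum
$N_I+\overline{N_I}+N_J+\overline{N_J}$ is direct. It is the whole complexified cotangent space
of the fibre, because $I$ and $J$ together embed the fibre.

Dually, ${\cal V}_K=T_1\oplus T_2$, where $T_1$ and $T_2$ are the kernels of the differentials of
$K\mapsto J$ and $K\mapsto I$. Moreover,
$$
\dim_{\R}T_1=2\dim_{\C}N_I=\dim_{\R}(T_1+{\cal K}T_1),
$$
so $T_1$ is ${\cal K}$-invariant. The same holds for $T_2$. The last assertion follows from
Proposition~\ref{dual} and Example 4.
\end{proof}

\section{The integrability condition for the whole twistor space}

We now take ${\cal F}={\cal P}$. For $n\geq2$ its fibres have dimension $6n^2-2n>2n^2$, so
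curvature is indispensable by Theorem~\ref{flat}.

\begin{prop}\label{nec}
Let $\nabla$ be any linear connection. If ${\cal P}$ carries a $\nabla$-twistorial generalized
K\"ahler structure, then $\nabla R=0$. If $n\geq2$, then moreover $T=0$ and
\begin{equation}\label{rho}
R(X,Y)Z=\varrho(X,Z)Y-\varrho(Y,Z)X,
\end{equation}
where $\varrho$ is a parallel positive semi-definite symmetric form with kernel of dimension at
most $3$.
\end{prop}

\begin{proof}
We have $L_J=\{X+\imath_X\beta\}$, where $\beta=B-i\omega$ ranges over an open set of complex
$2$-forms. For fixed real $X,Y\in T_pM$, regard $\beta(X,Y)$ as a function on the fibre.
Condition $(i)$ for ${\cal J}$ reads
\begin{equation}\label{moment}
\Omega(X,Y)+d(\beta(X,Y))\in L^v_{\cal J},
\end{equation}
that is, $\Omega(X,Y)+d(B(X,Y))=-{\cal J}d(\omega(X,Y))$. Since $\pi_1(L_J)=T_p^{\C}M$, condition
$(ii)$ says that parallel transport preserves the vertical part of ${\cal J}$. It also preserves
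$\beta$, hence it preserves $\Omega$. An endomorphism of $T_pM$ is determined by the vector field
it generates on the fibre, so $\nabla R=0$.

Let $n\geq2$. Condition $(iv)$ says that the cyclic sum of $\beta(X,T(Y,Z))$ vanishes, and by
linearity this holds for every $2$-form $\beta$. Taking $\beta=\xi\wedge\eta$ we get
$(\xi\circ T)\wedge\eta=(\eta\circ T)\wedge\xi$. Then $(\xi\circ T)\wedge\xi\wedge\eta=0$ for all
$\eta$, so $(\xi\circ T)\wedge\xi=0$ because $\dim M\geq4$. Polarizing and comparing with the
first identity, we obtain $(\xi\circ T)\wedge\eta=0$ for all $\xi,\eta$. Thus $T=0$.

Next, the element (\ref{moment}) is isotropic, which means that $(R(X,Y)\beta)(X,Y)=0$ for all
$\beta$. Therefore
\begin{equation}\label{iso}
R(X,Y)X\wedge Y+X\wedge R(X,Y)Y=0.
\end{equation}
In particular $R(X,Y)X$ lies in the span of $X$ and $Y$. So $Y\mapsto R(X,Y)X$ induces a scalar
on $T_pM/\R X$. Taking the trace shows that this scalar is $\varrho(X,X)$ for a symmetric
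bilinear form $\varrho$. Hence
$$
R(X,Y)X=\varrho(X,X)Y-\varrho(X,Y)X+s(X,Y)X
$$
with $s$ bilinear and $s(X,X)=0$. Substitution in (\ref{iso}) gives $s=0$. The difference of the
two sides of (\ref{rho}) is now totally skew-symmetric, so it vanishes by the first Bianchi
identity. The form $\varrho$ is parallel because $R$ is.

Finally, let $e_1,\dots,e_4\in T_pM$ be linearly independent. Choose a linear K\"ahler structure
$(g,j)$ for which they are orthonormal, $je_1=e_2$ and $je_3=e_4$. Let $K$ be the pair with data
$(g,0,j,j)$, and set
$$
X=e_1-ie_2,\quad Y=e_3-ie_4,\quad A=X+\imath_Xg,\quad A'=Y+\imath_Yg.
$$
Then $A,A'\in L_I\cap L_J$, and $\alpha=\alpha^I_{A,A'}=\alpha^J_{A,A'}$ is non-zero. By $(i)$,
$u=\Omega(X,Y)+\alpha$ lies in $L^v_{\cal I}\cap L^v_{\cal J}$, so $\la u,\bar u\ra>0$. Put
$a=R(\bar X,\bar Y)$. By (\ref{alpha}) and (\ref{rho}),
$$
\la u,\bar u\ra={\rm Re}\,\alpha(\Omega(\bar X,\bar Y))
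={\rm Re}\,\big(g(aX,Y)-g(X,aY)\big)=2\sum_{k=1}^4\varrho(e_k,e_k).
$$
Hence the kernel of $\varrho$ has dimension at most $3$. Rescaling $e_2,e_3,e_4$ towards zero
shows that $\varrho\geq0$.
\end{proof}

In the next proof we use the closed coupling form of a twistor space, as in \cite{Re}.

\begin{prop}\label{surface}
For every surface $M$, the space ${\cal P}$ carries a twistorial generalized K\"ahler structure.
If $\nabla$ is the Levi-Civita connection of a metric of constant curvature, this structure can
be chosen $\nabla$-twistorial.
\end{prop}

\begin{proof}
Take any Riemannian metric on $M$ and its Levi-Civita connection. Let ${\cal Z}$ be the bundle of
all complex structures $j$ on the tangent planes. Its tautological almost complex structure is
integrable \cite[Theorem 1$(i)$]{DM06}. Let $\nu$ be the closed $2$-form on ${\cal Z}$ which at
$j$ is the pull-back of the area form for the orientation of $j$. Let
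$\omega_v(U,U')=\frac12\tr(jUU')$ be the K\"ahler form of the fibres, extended by zero on the
horizontal spaces. Define a function $f$ on ${\cal Z}$ by $f\nu(X^h,Y^h)=\tr(R(X,Y)j)$.

The form $\omega_v+f\nu$ is closed. Indeed, $\omega_v$ is invariant under parallel transport and
the base and fibres are surfaces, so only the components on $(U,X^h,Y^h)$ have to be checked.
There we have
$$
d\omega_v(U,X^h,Y^h)=-\omega_v([R(X,Y),j],U)=-\tr(R(X,Y)U)=-d(f\nu)(U,X^h,Y^h).
$$

Let $w=x+iy$ be the coordinate of $\C$. The map $(j,w)\mapsto(x\nu,(y+f)\nu,j)$ identifies the
open subset $\{y+f>0\}$ of ${\cal Z}\times\C$ with ${\cal P}$. On this set the bundles
$$
L\big(T^{1,0}{\cal Z}\oplus T^{\C}\C,\ -i\,dx\wedge dy\big),\qquad
L\big(\ker d\bar w,\ \bar w\nu-i(\omega_v+f\nu)\big)
$$
are closed under the bracket. Let ${\cal H}$ be the horizontal distribution of ${\cal Z}$, placed
in $\ker dw$. Both bundles split according to the decomposition of the tangent space into
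${\cal H}$, the vertical space of ${\cal Z}$ and $T\C$. On ${\cal H}$ they give the tautological
pair. On the second summand they give the complex and the symplectic structure of a K\"ahler
metric, and on the third the same in the reverse order. Thus they define a twistorial
generalized K\"ahler structure.

If the curvature is constant, $f$ is constant along horizontal curves. Then ${\cal H}$ is the
horizontal distribution of $\nabla$ on ${\cal P}$.
\end{proof}

\begin{prop}\label{sphere}
Let $\nabla$ be the Levi-Civita connection of a metric of constant positive curvature on $M$.
Then ${\cal P}$ carries a $\nabla$-twistorial generalized K\"ahler structure.
\end{prop}

\begin{proof}
Let $M$ be the unit sphere in $E=\R^{2n+1}$. It is enough to construct an $O(E)$-invariant
structure in this case. Indeed, after rescaling, any other $M$ has an atlas of isometric charts
in the sphere whose transition maps lie locally in $O(E)$.

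\smallskip

{\it Step 1. A flat model.} An orthonormal basis of $E$ identifies $\Hom_{\R}(E,\C^n)$ with
$(\C^n)^{2n+1}$. For $j\in\Sigma$, the sum of $2n+1$ copies of $K_j$ is a linear generalized
K\"ahler structure on this space, independent of the basis. These sums form a split family. By
Theorem~\ref{split}, applied to the canonical flat connection of a vector space, the manifold
$\Hom_{\R}(E,\C^n)\times\Sigma$ is generalized K\"ahler. Its structure is invariant under
$O(E)\times U(n)$.

Let ${\cal E}$ be the bundle of real isomorphisms $\varphi:T_xM\to\C^n$, $x\in M$. Extending
$\varphi$ to $E$ by $\varphi(x)=0$ we get a map ${\cal E}\to\Hom_{\R}(E,\C^n)$. Its differential
sends the vertical space isomorphically onto $\Hom_{\R}(x^\perp,\C^n)$. Along a horizontal curve
$(x(t),\varphi(t))$ with $x'=X$, a parallel vector field $e(t)$ has constant image
$\varphi(e)$, and $e'$ is a multiple of $x$. Hence $\varphi'=0$ on $x^\perp$, while
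$\varphi'(x)=-\varphi(X)$. So the horizontal space is mapped isomorphically onto
$\Hom_{\R}(\R x,\C^n)\cong\C^n$, by $X^h\mapsto-\varphi(X)$.

The map is therefore a local diffeomorphism, and ${\cal E}\times\Sigma$ inherits a generalized
K\"ahler structure. Since $E=\R x\oplus x^\perp$ is an orthogonal decomposition, this structure
preserves ${\cal H}\oplus{\cal H}^*$. At the point $(\varphi,j)$ it acts there as the pair
$(0,\varphi^*\omega_0,\varphi^{-1}j\varphi)$ on $T_xM$.

\smallskip

{\it Step 2. Dualization.} Write $\mathfrak{so}(2n)={\mathfrak u}(n)\oplus{\mathfrak m}$, where
${\mathfrak m}$ consists of the skew-symmetric endomorphisms of $\C^n$ anti-commuting with $j_0$.
Composition with $j_0$ makes ${\mathfrak m}$ a flat K\"ahler manifold with an action of $U(n)$.
The product $N={\cal E}\times\Sigma\times{\mathfrak m}$ is generalized K\"ahler, and $U(n)$ acts on
it freely by automorphisms. Identify ${\mathfrak u}(n)^*$ with ${\mathfrak u}(n)$ by the trace
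form. Then
$$
N\times{\mathfrak u}(n)^*={\cal E}\times\Sigma\times\mathfrak{so}(2n),
$$
and we denote the last coordinate by $\lambda$. Let $\vartheta=(\nabla\varphi)\varphi^{-1}$ be the
connection form of ${\cal E}$ and set
$$
\Lambda=\tr(\lambda\vartheta).
$$
This form is invariant, and $\Lambda(\widetilde a)=\tr(\lambda a)$ for $a\in{\mathfrak u}(n)$. By
Lemma~\ref{T}, we obtain an $O(E)$-invariant generalized K\"ahler structure on
$$
N'=({\cal E}\times\Sigma\times\mathfrak{so}(2n))/U(n).
$$

The connection $\nabla$ defines a horizontal distribution on $N'\to M$, along which $\varphi$ is
parallel and $j,\lambda$ are constant. By the structure equation for $\vartheta$, we have
$d\Lambda(X^h,W)=0$ for every vertical $W$, and $d\Lambda(X^h,Y^h)=B(X,Y)$, where
\begin{equation}\label{B}
B(X,Y)=\tr\big(\lambda\,\varphi R(X,Y)\varphi^{-1}\big).
\end{equation}
A $1$-form $\xi$ pulled back from $M$ has $v_\xi=0$. Therefore
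$$
\Phi((X+\xi)^h)=(X+\xi+\imath_XB)^h.
$$
It follows that the structure of $N'$ preserves ${\cal H}\oplus{\cal H}^*$ and acts there as the
pair
$$
\Theta[\varphi,j,\lambda]=(B,\varphi^*\omega_0,\varphi^{-1}j\varphi)\in P(T_xM).
$$

\smallskip

{\it Step 3. The map $\Theta:N'\to{\cal P}$ is a diffeomorphism.} By Lemma~\ref{slice}, it
suffices to check that for fixed $\varphi$ the linear map $\lambda\mapsto B$ given by (\ref{B})
is bijective. Its source and target have the same dimension. The operators $R(X,Y)$ span
$\mathfrak{so}(T_xM)$, so $B=0$ means that $\varphi^{-1}\lambda\varphi$ is symmetric. Its
eigenvalues are those of $\lambda$, which are purely imaginary. Hence it vanishes, and
$\lambda=0$.

The map $\Theta$ is $O(E)$-equivariant and commutes with parallel transport. So it carries the
structure of $N'$ to an invariant $\nabla$-twistorial structure on ${\cal P}$.
\end{proof}

\begin{tw}\label{main}
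Let $M$ be a connected Riemannian manifold of dimension $2n$ and $\nabla$ its Levi-Civita
connection. The twistor space ${\cal P}$ carries a $\nabla$-twistorial generalized K\"ahler
structure if and only if the sectional curvature of $M$ is constant and, in the case $n\geq2$,
positive.

More generally, let $n\geq2$ and let $\nabla$ be a linear connection, possibly with torsion,
which preserves a Riemannian metric or has non-degenerate Ricci tensor. Then such a structure
exists if and only if $\nabla$ is the Levi-Civita connection of a metric of constant positive
curvature.
\end{tw}

\begin{proof}
Existence is given by Propositions~\ref{surface} and \ref{sphere}. For the converse we use
Proposition~\ref{nec}. If $n=1$, the identity $\nabla R=0$ says that the curvature is constant.

Let $n\geq2$, so that $T=0$ and (\ref{rho}) holds. If $\nabla$ preserves a metric $g$, then the
operators $R(X,Y)$ are $g$-skew-symmetric, which forces $\varrho=cg$. The factor $c$ is a
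positive constant, since $\varrho$ is parallel, semi-definite and non-zero, and it is the
sectional curvature of $g$. If the Ricci tensor is non-degenerate, then so is $\varrho$, of which
it is a multiple. Then $\varrho$ is a parallel Riemannian metric, and by (\ref{rho}) its
curvature is $1$.
\end{proof}

Let $n\geq2$ and denote by $(g,b,J_+,J_-)$ the data of a twistorial generalized K\"ahler
structure on ${\cal P}$. On the horizontal space at $K$, the structures $J_\pm$ are those of $K$.
Two commuting complex structures with invertible sum are equal, so $J_+$ and $J_-$ do not
commute at any $K$ whose two complex structures differ. Moreover, the eigenvalues of $J_+J_-$ on
${\cal H}$ take infinitely many values along a fibre. Hence $J_\pm$ are not both parallel, and so
neither of the structures $(g,J_\pm)$ is K\"ahler.

In contrast with \cite{DM07}, the form $b$ cannot vanish on the fibres, for any choice of
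${\cal H}$. To see this, take $K,X,Y$ as at the end of the proof of Proposition~\ref{nec}. Let
$W_\psi$ be the vertical vector obtained by varying $B$ in the direction of a $2$-form $\psi$.
Apply Lemma~\ref{crit}$(i)$ to the lifts of $X,Y$ to $\ell_+$ and to $\ell_-$. By (\ref{ell}) and
(\ref{alpha}), we get $\psi(X,Y)=(b\pm g)(\Omega(X,Y),W_\psi)$ for both signs. Thus
$b(\Omega(X,Y),W_\psi)=\psi(X,Y)$, which is non-zero for a suitable $\psi$.

\smallskip

\noindent{\bf Remark}. Two questions remain open. First, for a connection that preserves no
metric, Proposition~\ref{nec} leaves the possibility that the kernel of $\varrho$ has dimension
$1$, $2$ or $3$, and we do not know whether a twistorial structure exists in these cases.
Second, for $n\geq2$ we do not know whether the larger bundle $\widehat{\cal P}$ over the sphere,
on which $J$ also changes type, carries a twistorial generalized K\"ahler structure.

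\end{document}
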